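\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Ann}{Ann}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tint}{{\textstyle\int}}
\numberwithin{equation}{section}

\title{Formality of Sphere Bundles: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Zhou proved that an orientable sphere bundle over a closed orientable formal manifold is formal exactly when its Bianchi-Massey tensor is zero. We give a short proof by linear algebra, with no Sullivan resolution, $A_\infty$-structure or obstruction theory. When the tensor vanishes, we write the cohomology of the base as $B/\Ann(t)$ for an explicit algebra $B$, and read off from $B$ two quasi-isomorphisms that exhibit formality. We also show by an example that the base has to be orientable.
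\end{abstract}

\section{Introduction}

Rational homotopy theory, in the form given to it by Sullivan \cite{Sullivan}, studies a space $X$ through a commutative differential graded algebra (CDGA) of forms $\Omega^*(X)$. The space is formal when a chain of quasi-isomorphisms joins $\Omega^*(X)$ to the ring $H^*(X)$. Spheres have this property, and so do compact K\"ahler manifolds \cite{DGMS}.

Whether a sphere bundle inherits formality from its base depends on the parity of the fiber. For even-dimensional spheres over a simply connected base it does, by work of Lupton \cite{Lupton} and Amann-Kapovitch \cite{AK}. For odd-dimensional spheres it need not, as the Heisenberg manifold shows. Results of Biswas, Fern\'andez, Mu\~noz and Tralle \cite{BFMT} and of Zhou \cite{ZhouA} indicated that only triple products are responsible for the failure. Crowley and Nordstr\"om \cite{CN} encoded the triple products of a closed oriented manifold in one invariant, the Bianchi-Massey tensor, and Zhou showed that it settles the question.

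\begin{thm}[Zhou {\cite[Theorems 1.1 and 3.7]{Zhou}}]\label{main}
Let $X$ be the total space of an orientable $S^k$-bundle over a connected formal manifold $M$.
\begin{enumerate}
\item If $k$ is even, then $X$ is formal.
\item If $M$ is closed and orientable, then $X$ is formal exactly when the Bianchi-Massey tensor of $\Omega^*(X)$ is zero.
\end{enumerate}
\end{thm}

Our aim is a simpler proof of this theorem and of its algebraic version \cite[Theorem 3.6]{Zhou}. For odd $k$ the bundle has the model $A\oplus\theta A$, where $A=H^*(M)$ and $d\theta=\omega$ is the Euler class. The proof in \cite{Zhou} has two parts. Lemma 3.3 there chooses primitives for all quadratic relations of $H^*(X)$ so that the uniform Massey product vanishes, with a further argument to keep them inside $\theta A$. Lemma 3.4 then maps a Sullivan resolution of $H^*(X)$ to the model, by an induction on its syzygies. The second part can be traded for an $A_\infty$-morphism \cite[Remark 3.5]{Zhou}, at the price of a rectification theorem such as Saleh's \cite{Saleh}. Another approach is obstruction theory. Fiorenza and L\^e \cite{FL} compared the tensor with the first Harrison obstruction, and Yang and Liu \cite{YL} treated the next obstruction and extended Theorem \ref{main} to certain two-stage sphere bundles. That approach rests on homotopy transfer and Harrison cohomology.

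We make two changes. First, we use only the relations of the subring $A/\omega A$ of $H^*(X)$. Poincar\'e duality pairs this subring with $\theta\Ann(\omega)$, so the corrected primitives lie in $\theta A$ automatically. Second, we use the primitives as structure constants of a finite-dimensional algebra, and this algebra replaces the resolution. The argument consists of Lemmas \ref{primitives}--\ref{roof}. Beyond textbook topology, it quotes only the standard model of a sphere bundle and the invariance of the tensor. It also gives a criterion in terms of rings alone.

\begin{thm}\label{ring}
Let $X$ be an orientable $S^k$-bundle, $k$ odd, over a closed connected orientable formal manifold $M$. Then $X$ is formal exactly when there are a graded commutative algebra $B$, an element $t\in B^{k+1}$ with $\Ann(t)\subset tB$, and an isomorphism $B/\Ann(t)\cong H^*(M)$ taking $t$ to the Euler class.
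\end{thm}

Several ingredients are borrowed. Correcting primitives by duality is the idea of \cite[Lemma 2.8]{CN}. The reduction to $A\oplus\theta A$ and the use of primitives in $\theta A$ come from \cite{Zhou}. The product on $B$ is the classical construction of a ring extension from a factor set \cite{MacLane}. If $\omega:A\to A$ is viewed as a crossed module, then $B$ is a butterfly in the sense of Noohi \cite{Noohi} and Aldrovandi \cite{Aldrovandi}. This viewpoint suggested the construction, but none of its theory is needed.

Section 2 recalls the tensor and the models. Section 3 proves both theorems and recovers Zhou's result on Euler classes of top degree. Section 4 shows that the hypotheses on $M$ in Theorem \ref{main}(2) cannot be dropped.

\section{Preliminary}

We work over a field $\K$ of characteristic $0$, and $\Omega^*$ denotes polynomial forms over $\K$, or smooth forms if $\K=\mathbb{R}$. An \emph{algebra} is unital, associative, non-negatively graded and graded commutative. We regard it as a CDGA with $d=0$. Elements are homogeneous. An orientable $S^0$-bundle is just two copies of its base, so we assume $k\geq1$.

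\subsection{Bianchi-Massey tensor}

For a graded vector space $V$, let $\G V=\bigoplus_r\G^rV$ be its graded symmetric algebra, with the product written as a dot. When $V$ is itself an algebra, its own product is written without a dot and $1$ means its own unit. Thus $xy\in V$, whereas $x\cdot y$ and $(xy)\cdot 1$ lie in $\G^2V$. A degree-preserving linear map from $V$ to a CDGA extends multiplicatively to $\G V$, and we denote the extension by the same letter.

Let $\cA$ be a CDGA with cohomology $H$, and let $E$ be the kernel of the multiplication $\G^2H\to H$. Choose a linear map $\alpha:H\to\cA$ picking closed representatives, and a linear map $\gamma:E\to\cA$ of degree $-1$ with $d\gamma(e)=\alpha(e)$. Write $e\odot e'$ for the product of $e,e'\in E$ in $\G^2E$.

\begin{defn}
The \textbf{Bianchi-Massey tensor} $\mathcal{F}$ is defined on those $\sum e_i\odot e_i'\in\G^2E$ for which $\sum e_i\cdot e_i'=0$ in $\G^4H$, by
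\[
\mathcal{F}\Big(\sum e_i\odot e_i'\Big)=\Big[\sum\big(\gamma(e_i)\alpha(e_i')+(-1)^{|e_i||e_i'|}\gamma(e_i')\alpha(e_i)\big)\Big]\in H.
\]
\end{defn}

The tensor does not depend on $\alpha$ or $\gamma$, and it is natural for CDGA morphisms \cite[Sections 1.1 and 2.2]{CN}. So it can be computed in any model, and it is zero for a formal CDGA.

\begin{defn}
We call $\cA$ \textbf{Poincar\'e} if $H$ is finite-dimensional, $H^0=\K$, and there is a functional $\varepsilon:H\to\K$, supported in a single degree $n$, such that the pairing $(x,y)\mapsto\varepsilon(xy)$ is non-degenerate.
\end{defn}

In this case $H^n$ is a line, and every non-zero graded ideal of $H$ contains it.

\subsection{Models of sphere bundles}

For a closed element $\omega\in\cA$ of positive even degree, put
\[
\cA_\omega=\cA\otimes\Lambda\theta=\cA\oplus\theta\cA,\qquad d\theta=\omega.
\]
The substitution $\theta\mapsto\theta+\xi$ identifies $\cA_{\omega+d\xi}$ with $\cA_\omega$. By the five lemma, a quasi-isomorphism $f:\cA\to\cA'$ extends to a quasi-isomorphism $\cA_\omega\to\cA'_{f(\omega)}$. Hence
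\begin{equation}\label{reduction}
\cA_\omega\simeq H^*(\cA)_{[\omega]}\qquad\text{whenever $\cA$ is formal.}
\end{equation}
This gives the following standard models, which are also the starting point of \cite{Zhou}.

\begin{prop}\label{model}
Let $X$ be an orientable $S^k$-bundle over a connected formal manifold $M$. Then $\Omega^*(X)\simeq A_\omega$, where
\begin{enumerate}
\item for odd $k$, $A=H^*(M)$ and $\omega$ is the Euler class;
\item for even $k$, $A=H^*(M)[u]$ with $|u|=k$, and $\omega$ is a monic quadratic polynomial in $u$.
\end{enumerate}
\end{prop}

\begin{proof}
For odd $k$ one has $\Omega^*(X)\simeq\Omega^*(M)_e$, where $e$ represents the Euler class; see \cite[Theorem 20.3]{Halperin} or \cite[Appendix]{TT}. Now apply \eqref{reduction}.

For even $k$ the Euler class is zero over $\K$. By the Gysin sequence, $H^*(X)$ is free over $H^*(M)$ on $1$ and a class $u$ of degree $k$. So $H^*(X)=A/\omega A$ for some $\omega=u^2+au+b$. Choosing representatives of $a,b,u$ and a primitive for this relation gives a morphism $(\Omega^*(M)[u])_\omega\to\Omega^*(X)$. A monic polynomial is not a zero divisor, so the source has cohomology $A/\omega A$ and the morphism is a quasi-isomorphism. Apply \eqref{reduction} to the formal CDGA $\Omega^*(M)[u]$.
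\end{proof}

\section{Sphere Bundles over a Formal Base}

\subsection{From the Bianchi-Massey tensor to formality}

Fix an algebra $A$ with $A^0=\K$ and an element $\omega\in A$ of positive even degree. Set
\[
Q=A/\omega A,\qquad N=\Ann(\omega)=\{a\in A\mid\omega a=0\}.
\]
The cocycles of $A_\omega$ form $A\oplus\theta N$ and the coboundaries form $\omega A$. Therefore
\[
H:=H^*(A_\omega)=Q\oplus\theta N,
\]
where $Q$ is a subalgebra and $\theta N$ is an ideal of square zero.

\begin{defn}
A \textbf{thickening} of $(A,\omega)$ consists of an algebra $B$, an element $t\in B^{|\omega|}$ and a surjective algebra morphism $p:B\to A$ such that
\[
p(t)=\omega,\qquad \ker p=\Ann(t)\subset tB.
\]
\end{defn}

Choose a graded linear section $\alpha:Q\to A$ of the projection; then $\alpha(1)=1$. Let $R$ be the kernel of the multiplication $\G^2Q\to Q$, which is surjective because $Q$ has a unit. Since $\alpha(R)\subset\omega A$, there is a linear map $g:R\to A$ of degree $-|\omega|$ with
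\begin{equation}\label{g}
\omega g(e)=\alpha(e).
\end{equation}
We are free to add to $g$ any linear map $R\to N$ of the same degree.

\begin{lem}\label{primitives}
If $A_\omega$ is Poincar\'e and its Bianchi-Massey tensor is zero, then $g$ can be chosen so that, for $e_i\in R$ and $x_i\in Q$,
\begin{equation}\label{cubic}
\sum e_i\cdot x_i=0\ \text{ in }\G^3Q\quad\Longrightarrow\quad\sum g(e_i)\alpha(x_i)=0\ \text{ in }A.
\end{equation}
\end{lem}

\begin{proof}
Suppose $\sum e_i\cdot x_i=0$. For any choice of $g$, the element $z=\sum g(e_i)\alpha(x_i)$ lies in $N$, because $\omega z=\alpha(\sum e_i\cdot x_i)=0$. So we may assume $N\neq0$.

Then the ideal $\theta N$ contains $H^n$, so $\varepsilon(Q)=0$. Both summands of $H=Q\oplus\theta N$ are thus isotropic, and hence dual to each other. Extend the functional $\nu\mapsto\varepsilon(\theta\nu)$ on $N$ to a homogeneous functional $\tint$ on $A$. We have a perfect pairing
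\begin{equation}\label{pairing}
N\times Q\to\K,\qquad(\nu,[a])\mapsto\tint\nu a.
\end{equation}

Compute $\mathcal{F}$ with choices extending $\alpha$ on $Q\subset H$ and $\gamma=\theta g$ on $R\subset E$. The expression $g(e)\alpha(e')=\omega g(e)g(e')$ is graded symmetric in $e,e'\in R$. So if $e_j,e_j'\in R$ satisfy $\sum e_j\cdot e_j'=0$ in $\G^4Q$, then
\[
2\,\tint\sum g(e_j)\alpha(e_j')=\varepsilon\mathcal{F}\Big(\sum e_j\odot e_j'\Big)=0.
\]
This says that there is a homogeneous functional $\lambda:\G^4Q\to\K$ with
\[
\lambda(e\cdot e')=\tint g(e)\alpha(e')\qquad(e,e'\in R).
\]

For fixed $e\in R$, the functional $s\mapsto\lambda(e\cdot s)-\tint g(e)\alpha(s)$ on $\G^2Q$ therefore descends to $\G^2Q/R=Q$. By \eqref{pairing} it equals $s\mapsto\tint\eta(e)\alpha(s)$ for a unique $\eta(e)\in N$. The map $\eta$ is linear and has the same degree as $g$. After replacing $g$ by $g+\eta$ we have
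\[
\lambda(e\cdot s)=\tint g(e)\alpha(s)\qquad(e\in R,\ s\in\G^2Q).
\]
With this choice, $\tint z\alpha(y)=\lambda(\sum e_i\cdot x_i\cdot y)=0$ for every $y\in Q$. Hence $z=0$ by \eqref{pairing}.
\end{proof}

\begin{lem}\label{algebra}
If $g$ satisfies \eqref{cubic}, then $(A,\omega)$ has a thickening.
\end{lem}

\begin{proof}
For $x,y\in Q$ put $r(x,y)=x\cdot y-(xy)\cdot1\in R$ and $c(x,y)=g(r(x,y))$. Then $c$ is graded symmetric, $c(x,1)=0$, and \eqref{g} reads
\begin{equation}\label{defect}
\alpha(x)\alpha(y)=\alpha(xy)+\omega c(x,y).
\end{equation}
Let $B=Q\oplus tA$, where $tA$ is a copy of $A$ with degrees raised by the even number $|\omega|$. Define
\begin{align*}
(x+ta)*(y+tb)&=xy+t\big(c(x,y)+\alpha(x)b+a\alpha(y)+\omega ab\big),\\
p(x+ta)&=\alpha(x)+\omega a.
\end{align*}
The product is graded commutative with unit $1\in Q$. The map $p$ is surjective, and it is multiplicative by \eqref{defect}. For $v\in B$ and $a\in A$ we have
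\begin{equation}\label{ideal}
v*ta=t\big(p(v)a\big),\qquad ta*v=t\big(a\,p(v)\big).
\end{equation}

We check associativity. If one of three factors is $ta$, then by \eqref{ideal} both bracketings give $t$ times the ordered product in $A$ of $a$ and the $p$-images of the other two factors. For $x,y,z\in Q$,
\[
(x*y)*z=xyz+t\big(c(x,y)\alpha(z)+c(xy,z)\alpha(1)\big).
\]
By \eqref{cubic}, the coefficient of $t$ is a linear function of the element
\[
r(x,y)\cdot z+r(xy,z)\cdot1=x\cdot y\cdot z-(xyz)\cdot1\cdot1\in\G^3Q,
\]
which is graded symmetric in $x,y,z$. Hence
\[
(x*y)*z=(-1)^{|x|(|y|+|z|)}(y*z)*x=x*(y*z).
\]

Finally, write $t$ for the element $t1$, so that $p(t)=\omega$. By \eqref{ideal}, $t*v=t\,p(v)$. Thus $\Ann(t)=\ker p$, and the ideal generated by $t$ is $tA$. This ideal contains $\ker p$, because $p(x+ta)$ has class $x$ in $Q$.
\end{proof}

\begin{lem}\label{roof}
If $(A,\omega)$ has a thickening, then $A_\omega$ is formal.
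\end{lem}

\begin{proof}
In the CDGA $B_t=B\oplus\theta B$, the subspace $\theta\Ann(t)$ is an ideal of cocycles. Let $D$ be the quotient CDGA. Its differential maps $\theta(B/\Ann(t))$ bijectively onto $tB$, so $H^*(D)=B/tB$. Since $\ker p\subset tB$, the map $p$ induces an isomorphism $\bar p:B/tB\to Q$. Since $p(\Ann(t))=0$, it also induces a morphism $p:D\to A_\omega$ with $\theta\mapsto\theta$.

Let $q:A_\omega\to Q$ be the quotient by the ideal generated by $\omega$ and $\theta$. It is a CDGA morphism. Both $\omega$ and $\theta$ annihilate $\theta N$, so $A_\omega$ acts on its ideal $\theta N$ through $q$. Form
\[
C=D\oplus\theta N,
\]
where the summand $\theta N$ has zero differential and zero square, and $D$ acts on it through $qp$. The Leibniz rule holds because $qp\circ d=0$. By construction, the two maps
\[
A_\omega\xleftarrow{\ \phi\ }C\xrightarrow{\ \psi\ }H,\qquad
\phi(v,m)=p(v)+m,\qquad\psi(v,m)=qp(v)+m
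\]
are CDGA morphisms. On $H^*(C)=B/tB\oplus\theta N$ each of them induces the isomorphism $\bar p\oplus\mathrm{id}$ onto $Q\oplus\theta N$.
\end{proof}

The three lemmas give the algebraic form of the result. The equivalence of its first two conditions is \cite[Theorem 3.6]{Zhou}.

\begin{thm}\label{algebraic}
Let $\cA$ be a formal CDGA with $H^0(\cA)=\K$, and let $\omega\in\cA$ be a closed element of positive even degree such that $\cA_\omega$ is Poincar\'e. The following are equivalent.
\begin{enumerate}
\item $\cA_\omega$ is formal.
\item The Bianchi-Massey tensor of $\cA_\omega$ is zero.
\item $(H^*(\cA),[\omega])$ has a thickening.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{reduction} we may replace $\cA$ by $A=H^*(\cA)$. Invariance of the tensor gives (1)$\Rightarrow$(2). Lemmas \ref{primitives} and \ref{algebra} give (2)$\Rightarrow$(3), and Lemma \ref{roof} gives (3)$\Rightarrow$(1).
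\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{ring}]
Take the model $A_\omega$ of Proposition \ref{model}. If $k$ is even, then $N=0$, so the projection $A_\omega\to Q$ is a quasi-isomorphism. Hence $X$ is formal and its tensor is zero. If $k$ is odd and $M$ is closed and orientable, then $X$ is closed, connected and orientable. So $A_\omega$ is Poincar\'e, and Theorem \ref{algebraic} applies.
\end{proof}

\begin{rmk}
For odd $k$, the CDGA $C$ obtained from Lemmas \ref{algebra} and \ref{roof} has finite dimension, namely $\dim H^*(X)+2\dim H^*(M)$.
\end{rmk}

\subsection{A special case: Euler classes of top degree}

Thickenings also give a quick proof of \cite[Theorem 1.2]{Zhou} and of its converse (compare \cite[Corollary 3.11]{Zhou}).

\begin{cor}
Let $M$ be a closed connected orientable formal manifold of dimension $2m>0$, and let $X$ be an orientable $S^{2m-1}$-bundle over $M$ with non-zero Euler class $\omega\in H^{2m}(M)$. Then $X$ is formal exactly when the algebra $A=H^*(M)$ is generated by one element.
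\end{cor}

\begin{proof}
Suppose $A$ has a single generator $x$. Then $|x|$ is even, $A=\K[x]/(x^{r+1})$ and $\omega=\kappa x^r$ with $\kappa\neq0$. A thickening is given by $B=\K[x]/(x^{2r+1})$ and $t=\kappa x^r$.

Otherwise there are $x,y\in A^{>0}$ that are linearly independent modulo $(A^{>0})^2$. In particular $x\notin yA$ and $y\notin xA$. By the first condition and Poincar\'e duality, some $z\in A$ satisfies $zx=\omega$ and is orthogonal to $yA$, so that $zy=0$. Suppose there is a thickening, and lift $x,y,z$ to $\tilde x,\tilde y,\tilde z\in B$. As $p^{-1}(\omega A)=tB$, we can write $\tilde z\tilde x=tb$ and $\tilde z\tilde y=tb'$, with $p(b)=1$. Then $tb\tilde y=\pm tb'\tilde x$. Since $\Ann(t)=\ker p$, this gives $y=\pm p(b')x\in xA$, a contradiction. Theorem \ref{ring} completes the proof in both cases.
\end{proof}

\section{A Counterexample over a Non-orientable Base}

Orientability of $M$ is assumed in \cite[Theorem 3.7]{Zhou}, where the result is proved, but is not written in the introductory statement \cite[Theorem 1.1]{Zhou}. It cannot be omitted.

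\begin{prop}
The closed manifold $M=(\mathbb{C}P^2\times\mathbb{R}P^2)\,\#\,(S^2\times S^4)$ is formal. It carries an orientable $S^3$-bundle whose total space is not formal but has zero Bianchi-Massey tensor.
\end{prop}

\begin{proof}
The algebra $A=H^*(M)$ has basis $1,a,b,a^2,w$, where $a$ comes from $\mathbb{C}P^2$, $b$ from $S^2$ and $w$ from $S^4$. We have $ab=b^2=0$ and $A^{>4}=0$.

As $A^1=0$, the minimal Sullivan model $\mathcal{M}$ of $M$ has $\mathcal{M}^1=0$ and $d\mathcal{M}^2=0$. Take any graded linear map $\mathcal{M}\to A$ sending each cocycle to its class. It is multiplicative, because a product of two elements of positive degree either has degree above $4$ or is a product of cocycles. So it is a quasi-isomorphism, and $M$ is formal.

Let $L$ be a complex line bundle with $c_1(L)=a$, and let $X$ be the sphere bundle of $L\oplus L$. Its model is $A_\omega$ with $\omega=a^2$. The cohomology $H$ has basis
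\[
1;\qquad a,\ b;\qquad w;\qquad\theta a,\ \theta b;\qquad\theta a^2,\ \theta w
\]
in degrees $0,2,4,5,7$ respectively. The Massey product $\langle a,a,b\rangle$ is $\pm[\theta b]\neq0$, and it has no indeterminacy because $H^3=0$. Thus $X$ is not formal.

On the other hand, $E$ is zero below degree $4$ and $E^4=\G^2H^2$. Since $H^{>7}=0$, the tensor $\mathcal{F}$ can be non-zero only on the kernel of $\G^2\G^2H^2\to\G^4H^2$. This kernel has dimension $6-5=1$ and is spanned by
\[
(a\cdot a)\odot(b\cdot b)-(a\cdot b)\odot(a\cdot b).
\]
Both $\alpha$ and $\gamma$ vanish on $a\cdot b$ and on $b\cdot b$, so $\mathcal{F}=0$.
\end{proof}

\begin{rmk}
Pull this bundle back to a closed tubular neighborhood of $M$ in a Euclidean space. The result is a counterexample over a compact orientable base with boundary, so Theorem \ref{main}(2) does not extend to such bases either.
\end{rmk}

\end{document}
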